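\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\PF}{PF}
\numberwithin{equation}{section}

\begin{document}

\title{Buchweitz sets of numerical semigroups of prescribed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a numerical semigroup with $g\ge 2$ gaps. Its Buchweitz set consists of those $n\ge 2$ for which the $n$-fold sumset of the gaps has more than $(2n-1)(g-1)$ elements. This set is finite, and it is empty if $S$ is a Weierstrass semigroup. Eliahou, Garc\'ia-Garc\'ia, Mar\'in-Arag\'on, and Vigneron-Tenorio asked whether it is always an interval or whether, on the contrary, every finite subset of $\N_{\ge 2}$ occurs. We prove that every finite subset occurs, and we solve the problem for each type separately. The Buchweitz sets of semigroups of type $t$ are the empty set if $t\le 2$, the finite subsets of $\N_{\ge 4}$ if $t=3$, and the finite subsets of $\N_{\ge 2}$ if $t\ge 4$.
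\end{abstract}

\maketitle

\section{Introduction}\label{1}

The pole orders at a point $P$ of a compact Riemann surface, taken over all meromorphic functions that are holomorphic away from $P$, form a numerical semigroup. It is called the Weierstrass semigroup of $P$. Hurwitz \cite{Hu93} asked in 1893 whether all numerical semigroups arise in this way, and Buchweitz \cite{Bu80} found the first obstruction. For a numerical semigroup $S$ with set of gaps $G=\N_0\setminus S$ and genus $g=|G|\ge 2$, we put
\[
\beta_S(n)=|nG|-(2n-1)(g-1)\quad (n\ge 2)\qquad\text{and}\qquad \B(S)=\{n\in\N_{\ge 2}\colon \beta_S(n)>0\}\,,
\]
where $nG$ is the $n$-fold sumset. The holomorphic $n$-differentials on a surface of genus $g$ form a space of dimension $(2n-1)(g-1)$. If $S$ is the Weierstrass semigroup of $P$, then products of holomorphic $1$-forms give $|nG|$ distinct vanishing orders at $P$ in this space. Hence the \emph{Buchweitz set} $\B(S)$ of a Weierstrass semigroup is empty. Buchweitz observed that $\beta_S(2)=1$ for $G=[1,12]\cup\{19,21,24,25\}$.

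Komeda \cite{Ko98} extended this example to infinite families and to larger $n$, and Kaplan and Ye \cite{Ka-Ye13} showed that such examples are rare. Symmetric semigroups satisfy all of Buchweitz's inequalities (\cite{Ol91}), although they need not be Weierstrass semigroups (\cite{To94}). The set $\B(S)$ itself was studied by Eliahou, Garc\'ia-Garc\'ia, Mar\'in-Arag\'on, and Vigneron-Tenorio \cite{E-G-M-V23}. They proved that it is finite and that its cardinality is unbounded. Their examples are all intervals, and they close with three questions. Is $\B(S)$ always an interval? Is $\beta_S$ unimodal? Or is every finite subset of $\N_{\ge 2}$ a Buchweitz set? To our knowledge these questions have remained open.

We answer the first two in the negative and the third in the affirmative. In fact, any finite number of values of $\beta_S$ can be prescribed exactly. This is possible already in type four, which is the type of Buchweitz's example, and in no smaller type. Here the type of $S$ is the number of its pseudo-Frobenius numbers.

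\begin{theorem}\label{1.1}
Let $t\in\N$.
\begin{enumerate}
\item Suppose that $t\ge 3$, and set $n_0=4$ if $t=3$ and $n_0=2$ if $t\ge 4$. Let $N\ge n_0$ and $b_{n_0},\ldots,b_N\in\Z$. Then for every sufficiently large $g$ there is a numerical semigroup $S$ of genus $g$ and type $t$ such that
\[
\beta_S(n)=b_n\ \text{ for all } n\in[n_0,N]\qquad\text{and}\qquad \beta_S(n)<0\ \text{ for all } n>N\,.
\]
\item Let $S$ be a numerical semigroup of genus at least two and of type $t$. If $t\le 2$, then $\B(S)=\emptyset$. If $t=3$, then $\B(S)\subset\N_{\ge 4}$.
\end{enumerate}
\end{theorem}

In particular, Buchweitz's inequalities are independent of each other. For each $n\ge 2$ and in each large genus there is a non-Weierstrass semigroup of type four that violates the $n$th inequality and no other one. The theorem determines the Buchweitz sets in every type, and its proof also has a consequence for one-dimensional local domains.

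\begin{corollary}\label{1.2}
\mbox{}
\begin{enumerate}
\item Let $t\in\N$ and let $T\subset\N_{\ge 2}$ be finite. There is a numerical semigroup $S$ of genus at least two and of type $t$ with $\B(S)=T$ if and only if $T=\emptyset$, or $t=3$ and $T\subset\N_{\ge 4}$, or $t\ge 4$.
\item Let $k$ be a field, $N\in\N$, and $c_1,\ldots,c_N\in\Z$. There are a numerical semigroup ring $R=k[\![S]\!]$ of Cohen--Macaulay type four and a canonical ideal $I\subset R$ such that $\ell(I^n/I^{n+1})=\ell(R/I)+c_n$ for all $n\in[1,N]$.
\end{enumerate}
\end{corollary}

The plan of the construction loosely resembles that of the realization theorem for sets of distances by Geroldinger and Schmid \cite{Ge-Sc17}. They enlarge a monoid by finitely many independent families of new atoms, with one family for each factorization length that has to be supplied, and then check that the enlarged monoid is still a Krull monoid. In our setting, $\beta_S$ is governed by the numbers of gaps whose shortest expression in the generators of the canonical ideal has a given length. We adjoin one block of new atoms for each length that has to be corrected. A closure condition on the blocks ensures that the type is preserved.

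Two further ideas have precedents. The free choice of elements between one third and one half of the Frobenius number appears in work of Backelin \cite{Ba90}. Unions of widely separated blocks were used by Kravitz \cite{Kr25} and by Fox, Kravitz, and Zhang \cite{F-K-Z25} to control the differences $|nX|-|nY|$ for two sets $X$ and $Y$ of integers. For $n=2$, the inequality behind Theorem \ref{1.1}.2 is closely related to the work of Herzog and Kumashiro \cite{He-Ku22} on the canonical trace in small type, and we claim no novelty for that case.

Section \ref{2} expresses $\beta_S$ in terms of the canonical ideal. Section \ref{3} contains the proofs of the theorem and of the corollary.

\section{Background on sumsets and canonical ideals}\label{2}

For $a,b\in\Z$ we write $[a,b]=\{x\in\Z\colon a\le x\le b\}$ and $a_+=\max\{a,0\}$. For $X,Y\subset\Z$ we denote by $X+Y$ their sumset and by $nX$ the $n$-fold sumset, with $0X=\{0\}$. We set
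\[
X\ominus Y=\{z\in\Z\colon z+Y\subset X\}\,,\qquad\text{so that}\qquad (X\ominus Y)\ominus Z=X\ominus(Y+Z)\,.
\]

A \emph{numerical semigroup} is a submonoid of $(\N_0,+)$ with finite complement; see \cite{Ro-GS09} for the general theory. Let $S$ be a numerical semigroup with set of gaps $G$ and genus $g\ge 2$, and let $S^{\bullet}=S\setminus\{0\}$. We denote by
\begin{itemize}
\item $F=\max G$ the \emph{Frobenius number} and by $m=\min S^\bullet$ the \emph{multiplicity},
\item $\PF(S)=\{x\in\Z\setminus S\colon x+S^\bullet\subset S\}$ the set of \emph{pseudo-Frobenius numbers}, and by
\item $K=\{x\in\Z\colon F-x\notin S\}$ the \emph{canonical ideal} of $S$.
\end{itemize}
Then $S\subset K\subset\N_0$, $K+S=K$, and $F\notin K$. The minimal generating set of the ideal $K$ is
\[
A=K\setminus(K+S^\bullet)=F-\PF(S)\,.
\]
Thus $0\in A$, and $|A|$ is the type of $S$. We will use that
\begin{equation}\label{basic}
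K=S+A\,,\qquad K\ominus A=S\,,\qquad\text{and}\qquad |K\setminus S|=2g-F-1\,.
\end{equation}
For the second equation, note that $x+A\subset K$ implies $x+K\subset K$. If such an $x$ were not in $S$, then $F-x\in K$ and hence $F\in K$, which is false. The third equation holds because $\N_0\setminus K=\{F-s\colon s\in S,\ s\le F\}$ has $F+1-g$ elements.

For $n\in\N_0$ let $M_n=S+nA$. Then $M_0=S$, and $M_n=nK$ for $n\ge 1$. For $n\ge 1$, the number $d_n=|M_n\setminus M_{n-1}|$ counts the gaps whose shortest expression in the form $s+a_1+\ldots+a_l$, with $s\in S$ and $a_1,\ldots,a_l\in A$, has length $l=n$. We define
\begin{equation}\label{gamma}
\gamma_S(n)=|M_n\setminus S|-n\,|K\setminus S|=\sum_{j=1}^n(d_j-d_1)\,.
\end{equation}

\begin{lemma}\label{2.1}
We have $\beta_S(n)\le\gamma_S(n)$ for all $n\ge 2$. If $3\le m<F\le 3m-2$, then equality holds for all $n\ge 2$.
\end{lemma}

\begin{proof}
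Let $K'=F-G=K\cap[0,F-1]$. Then $|nG|=|nK'|$ and
\begin{equation}\label{inclusion}
nK'\subset M_n\cap[0,n(F-1)]\,.
\end{equation}
Since $F\ge 2$, all gaps of $S$ lie in $[0,n(F-1)]$. So the right hand side of \eqref{inclusion} has $n(F-1)+1-g+|M_n\setminus S|$ elements. Subtracting $(2n-1)(g-1)$ and using \eqref{basic}, we obtain $\gamma_S(n)$. This proves the inequality.

Suppose now that $3\le m<F\le 3m-2$. We show that \eqref{inclusion} is an equality. Since $F\notin K$, every element of $nK\cap[0,F]$ lies in $nK'$. It remains to prove that $[F+1,n(F-1)]\subset nK'$. The set $K'$ contains $0$, $m$, and the interval $J=[F-m+1,F-1]$. We have
\[
m+J=[F+1,F+m-1]\,,\qquad J+J=[2F-2m+2,2F-2]\,,
\]
and $2F-2m+2\le F+m$. This settles the case $n=2$. The step from $n$ to $n+1$ follows by adding the elements $0$, $F-2$, and $F-1$ of $K'$.
\end{proof}

\section{Proofs of the main results}\label{3}

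We begin with some terminology for the blocks of atoms that will be adjoined. Let $A\subset\N_0$ be a finite set with $0\in A$ and $D=\max A>0$. A finite nonempty set $U\subset\Z$ is called \emph{closed} if $(U+A)\ominus A=U$. Singletons are closed. We put $\partial(U)=|U+A|-|U|$ and
\[
\varphi_U(n)=|U+nA|-|U\ominus(n-1)A|-(2n-1)\,\partial(U)\qquad(n\ge 2)\,.
\]
All these notions are invariant under translations of $U$.

Let $N\ge 2$. We say that finite nonempty sets $U_1,\ldots,U_l$ are \emph{separated} if $\min U_{i+1}>\max U_i+2ND$ for all $i\in[1,l-1]$. Suppose that this holds, and let $U$ be their union. For $n\le N$ the sets $U_i+nA$ are pairwise disjoint, and every translate of $(n-1)A$ contained in $U$ lies in a single $U_i$. Similarly, every translate of $A$ contained in $U+A$ lies in a single $U_i+A$. Hence $U$ is closed if all $U_i$ are closed, and
\begin{equation}\label{additive}
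\partial(U)=\sum_{i=1}^l\partial(U_i)\,,\qquad \varphi_U(n)=\sum_{i=1}^l\varphi_{U_i}(n)\quad\text{for all } n\in[2,N]\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{1.1}.1]
After prescribing the value $-1$ at some further places, we may suppose that $N\ge 4$. We set $q=4N$ and
\[
A=\{0,a_1,\ldots,a_{t-1}\}\,,\quad\text{where}\quad a_1=1\,,\quad a_2=q+2\,,\quad\text{and}\quad a_i=q^{i-1}\ \text{ for } i\in[3,t-1]\,.
\]
Let $D=a_{t-1}$ and $H=\lfloor D/q\rfloor$. Since $a_{i+1}>Na_i$ for all $i$, distinct multisets of at most $N$ nonzero elements of $A$ have distinct sums. Hence the function $\varphi=\varphi_{\{0\}}$ is given by
\begin{equation}\label{point}
\varphi(n)=\binom{n+t-1}{t-1}-(2n-1)(t-1)\qquad\text{for all } n\in[2,N]\,.
\end{equation}
The residues of $A$ modulo $q$ are $0$, $1$, and $2$. So for $n\le N$, every element of $nA$ has the form $r+qh$ with $r\in[0,2n]$ and $h\in[0,nH]$. Every $r\in[0,2n]$ occurs, and so does the value $h=nH$.

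Apart from singletons, our blocks are the sets
\[
W(\omega,s)=\{r+qh\colon r\in[0,\omega-1],\ h\in[0,s-1]\}\,,\quad\text{where } \omega\in[1,2N-1]\text{ and } s>NH\,.
\]
We write $\psi_\omega(n)=(2n-2-\omega)_+$ and
\[
\Omega=\begin{cases}\{2j-1\colon j\in[1,N-1]\}&\text{if } t\ge 4\,,\\ \{4\}\cup\{2j-1\colon j\in[3,N-1]\}&\text{if } t=3\,.\end{cases}
\]
The first two assertions describe the effect of one block and show that the effects can be combined as required.

\begin{enumerate}
\item[{\bf A1.}] The set $W(\omega,s)$ is closed. There are integers $\kappa_\omega(n)$, independent of $s$, such that
\[
\varphi_{W(\omega,s)}(n)=\kappa_\omega(n)-s\,\psi_\omega(n)\qquad\text{for all } n\in[2,N]\,.
\]
\item[{\bf A2.}] There are integers $p\ge 1$ and $s_\omega>NH$, for $\omega\in\Omega$, such that
\[
p\,\varphi(n)+\sum_{\omega\in\Omega}\bigl(\kappa_\omega(n)-s_\omega\psi_\omega(n)\bigr)+\kappa_{2N-1}(n)=b_n\qquad\text{for all } n\in[n_0,N]\,.
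\]
\end{enumerate}

\medskip
\noindent{\it Proof of \,{\bf A1}}.\, Let $W=W(\omega,s)$. Every element of $W+A$ has the form $r+qh$ with $r\in[0,\omega+1]$ and $h\in[0,s-1+H]$. Suppose that $x+A\subset W+A$. Then $x$ itself has this form, say $x=r+qh$, and $r+2<q$. From $x+a_2\in W+A$ we get $r\le\omega-1$, and from $x+D\in W+A$ we get $h\le s-1$. Thus $x\in W$, and $W$ is closed.

Let $n\in[1,N]$. Since $\omega-1+2n<q$, the residues modulo $q$ that occur in $W+nA$ are exactly those in $[0,\omega-1+2n]$. Fix such a residue $r$. The set of all $h$ with $r+qh\in W+nA$ equals $E+[0,s-1]$, where $E\subset[0,nH]$ is nonempty and independent of $s$. As $s>NH$, this set is an interval with $s+\max E-\min E$ elements. It follows that $|W+nA|-(\omega+2n)s$ is independent of $s$. In particular, $\partial(W)-2s$ is independent of $s$. Furthermore,
\[
W\ominus(n-1)A=\{r+qh\colon r\in[0,\omega-2n+1],\ h\in[0,s-1-(n-1)H]\}
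\]
has $(\omega-2n+2)_+\,(s-(n-1)H)$ elements. So for $n\in[2,N]$, the value $\varphi_W(n)$ is an affine function of $s$ with slope
\[
(\omega+2n)-(\omega-2n+2)_+-2(2n-1)=-\psi_\omega(n)\,.
\]

\medskip
\noindent{\it Proof of \,{\bf A2}}.\, We have $\psi_{2j-1}(n)=0$ for $n\le j$ and $\psi_{2j-1}(j+1)=1$. Hence the functions $\psi_{2j-1}$ with $j\in[n_0-1,N-1]$ form a basis of the group of all maps $[n_0,N]\to\Z$. So the equations in {\bf A2} have an integer solution with $p=0$. It is now enough to find a relation
\begin{equation}\label{relation}
e\,\varphi=\sum_{\omega\in\Omega}e_\omega\psi_\omega\quad\text{on } [n_0,N]\,,\qquad\text{with } e\in\N \text{ and all } e_\omega\in\N\,,
\end{equation}
because we may add any large multiple of $(e,(e_\omega)_{\omega\in\Omega})$ to that solution.

\smallskip
\noindent CASE 1: $t=3$.

By \eqref{point}, we have $\varphi(n)=(n-2)(n-3)/2$. For $n\in[4,N]$ we obtain
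\[
\psi_4(n)+2\sum_{j=3}^{N-1}\psi_{2j-1}(n)=2(n-3)+2(n-3)^2=4\varphi(n)\,,
\]
which is a relation of the form \eqref{relation}.

\smallskip
\noindent CASE 2: $t\ge 4$.

We set $\varphi(0)=\varphi(1)=0$, and note that all $\psi_{2j-1}$ with $j\ge 1$ vanish at $0$ and $1$ as well. So it suffices to compare the second differences $f(n)-2f(n-1)+f(n-2)$ of these functions for $n\in[2,N]$. For $f=\psi_{2j-1}$, the second difference is $1$ if $n\in\{j+1,j+2\}$, and it is $0$ otherwise. For $f=\varphi$, it equals $u_n$, where
\[
u_2=\binom{t-2}{2}\,,\qquad u_3=\binom t3-1\,,\qquad\text{and}\qquad u_n=\binom{n+t-3}{n}\ \text{ for } n\in[4,N]\,.
\]
Since $t\ge 4$, we have $0<u_2<u_3<\ldots<u_N$. We define $e_1=u_2$ and $e_{2j-1}=u_{j+1}-e_{2j-3}$ for $j\in[2,N-1]$. Induction on $j$ shows that $0<e_{2j-1}\le u_{j+1}$, and \eqref{relation} holds with $e=1$. This completes the proof of {\bf A2}.

\medskip
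We now assemble the semigroup. Let $\mathcal W$ be the family consisting of $p$ singletons and of the blocks $W(\omega,s_\omega)$ with $\omega\in\Omega$, where $p$ and the $s_\omega$ are as in {\bf A2}. We put
\[
C=q+D+\sum_{X\in\mathcal W}(\max X-\min X+1+D)
\]
and choose one more block
\[
W^*=W(2N-1,s)\qquad\text{with}\qquad s>\max\{NH,\,(N+1)C\}\,.
\]
We set one of the singletons aside, translate the other members of $\mathcal W$ and the block $W^*$ so that they are separated, and denote their union by $U'$. For $\theta\in\N$, let $U$ be the translate of $U'$ with $\max U=\theta-1-(N+1)D$, and set
\[
U_0=\{0\}\cup U\,,\qquad m=\min U\,,\qquad\text{and}\qquad F=2\theta-1\,.
\]
The difference $\theta-m$ does not depend on $\theta$. From now on, let $\theta$ be so large that $m>2ND$ and $F\le 3m-2$. Then $U_0$ is a separated union of translates of $W^*$ and of all members of $\mathcal W$. Hence it is closed, and $\partial(U_0)$ does not depend on $\theta$. Moreover,
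\begin{equation}\label{room}
U_0+(N+1)A\subset[0,\theta-1]\qquad\text{and}\qquad U_0+A\subset[0,\theta-1-D]\,.
\end{equation}
We define
\[
S=U_0\cup\{x\in\Z\colon x\ge\theta,\ F-x\notin U_0+A\}\,.
\]
Note that $x\ge\theta$ if and only if $F-x\le\theta-1$. Since every large $\theta$ is admissible, the following two assertions finish the proof.

\begin{enumerate}
\item[{\bf A3.}] $S$ is a numerical semigroup of genus $\theta+\partial(U_0)$, with multiplicity $m$ and Frobenius number $F$. Its canonical ideal is minimally generated by $A$, so $S$ has type $t$.
\item[{\bf A4.}] We have $\beta_S(n)=\gamma_S(n)$ for all $n\ge 2$. This number equals $b_n$ for $n\in[n_0,N]$, and it is negative for $n>N$.
\end{enumerate}

\medskip
\noindent{\it Proof of \,{\bf A3}}.\, The least nonzero element of $S$ is $m$, and the largest integer outside $S$ is $F$. There are $\theta-|U_0|$ gaps below $\theta$ and $|U_0+A|$ further gaps, which gives the stated genus.

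Let $x,y\in S\setminus\{0\}$ with $x\le y$, and assume that $x+y\notin S$. Since $x+y\ge 2m\ge\theta$, we have $F-x-y\in U_0+A$. As $F-x-y\le F-2m<m$, it follows that $F-x-y=a$ for some $a\in A$. Then $x+y<2\theta$, whence $x\in U$. Now $F-y=x+a\in U_0+A$, so $y\ge\theta$ by \eqref{room}, and therefore $y\notin S$. This contradiction shows that $S$ is a numerical semigroup. Since $U\subset[m,2m-1]$, all elements of $U$ are atoms of $S$.

By definition, the canonical ideal of $S$ is
\[
K=(U_0+A)\cup\{x\in\Z\colon x\ge\theta,\ F-x\notin U_0\}\,.
\]
It contains $A$, and hence it contains $S+A$. For the reverse inclusion, let $x\ge\theta$ with $y=F-x\notin U_0$. If $y>\theta-1-D$, then $y\notin U_0+A$ by \eqref{room}, and so $x\in S$. Suppose that $y\le\theta-1-D$. Since $U_0$ is closed, there is an $a\in A$ with $y+a\notin U_0+A$. We have $x-a\ge\theta$ and $F-(x-a)=y+a$, whence $x-a\in S$. Thus $K=S+A$. All elements of $A$ are smaller than $m$, so none of them lies in $K+S^\bullet$. Therefore $A$ is the minimal generating set of $K$.

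\medskip
\noindent{\it Proof of \,{\bf A4}}.\, Since $3\le m<F\le 3m-2$, Lemma \ref{2.1} shows that $\beta_S(n)=\gamma_S(n)$ for all $n\ge 2$.

Let $n\in[1,N]$. By \eqref{room}, the elements of $M_n=S+nA$ below $\theta$ are those of $U_0+nA$. The gaps $x\ge\theta$ of $S$ are the numbers $x=F-y$ with $y\in U_0+A$. For such an $x$ and for $a\in nA$, we have $y+a\le\theta-1$ by \eqref{room}. Hence $x-a\in S$ if and only if $y+a\notin U_0+A$. So $x$ lies outside $M_n$ if and only if $y$ belongs to
\[
(U_0+A)\ominus nA=U_0\ominus(n-1)A\,,
\]
where we used that $U_0$ is closed. Counting both kinds of gaps, we obtain
\[
|M_n\setminus S|=|U_0+nA|-|U_0|+|U_0+A|-|U_0\ominus(n-1)A|\,.
\]
For $n=1$ this reads $|K\setminus S|=2\,\partial(U_0)$. Consequently, $\gamma_S(n)=\varphi_{U_0}(n)$ for all $n\in[2,N]$. The function $\psi_{2N-1}$ vanishes on $[2,N]$. So \eqref{additive}, {\bf A1}, and {\bf A2} imply that $\gamma_S(n)=b_n$ for all $n\in[n_0,N]$.

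Now let $n>N$. At most $|U_0+nA|-|U_0|$ gaps below $\theta$ lie in $M_n$, and there are only $|U_0+A|$ other gaps. Therefore
\[
\gamma_S(n)\le|U_0+nA|-(2n-1)\,\partial(U_0)\le|W^*+nA|-(2n-1)\,\partial(W^*)+\sum_{X\in\mathcal W}|X+nA|\,.
\]
For $X\in\mathcal W$ we have $|X+nA|\le\max X-\min X+1+nD$. The set $W^*+nA$ lies in $[0,qs+nD-1]$ and meets at most $\min\{q,\,2N-1+2n\}$ residue classes modulo $q$. It has at most $s+nD/q+1$ elements in each class, whence
\[
|W^*+nA|\le(2N-1+2n)s+nD+q\,.
\]
Finally, $\partial(W^*)\ge 2s$, because $W^*+A$ has at least $s$ elements in each of the residue classes of $2N-1$ and $2N$, and $W^*$ has none. Altogether we get
\[
\gamma_S(n)\le Cn-s\,(2n-2N-1)\,.
\]
This is negative, since $n\le(N+1)(2n-2N-1)$ and $s>(N+1)C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}.2]
We use the notation of Section \ref{2}. By Lemma \ref{2.1}, it suffices to bound $\gamma_S$ from above.

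\smallskip
\noindent CASE 1: $t\le 2$.

We write $A=\{0,a\}$, where $a=0$ if $t=1$. Let $j\ge 1$ and $x\in M_{j+1}\setminus M_j$. Then $x-a\in M_j\setminus M_{j-1}$. Hence $d_{j+1}\le d_j$, and \eqref{gamma} shows that $\gamma_S(n)\le 0$ for all $n\ge 2$.

\smallskip
\noindent CASE 2: $t=3$.

Let $A=\{a_1,a_2,a_3\}$. We set $M_{-1}=S\ominus A\subset S$ and $d_0=|S\setminus M_{-1}|$. An integer $x$ lies in $M_2\setminus M_1$ if and only if $x\notin K$ and $x-a\in K$ for some $a\in A$. By the definition of $K$, this means that $F-x\in S\setminus M_{-1}$. Thus
\begin{equation}\label{dual}
d_0=d_2\,.
\end{equation}

Fix $j\in\{2,3\}$. We have $M_i+A\subset M_{i+1}$ for all $i\ge -1$. Moreover,
\begin{equation}\label{ends}
M_j=M_{j-1}+A\qquad\text{and}\qquad M_{j-3}=M_{j-2}\ominus A\,.
\end{equation}
The second equation holds by definition if $j=2$, and by \eqref{basic} if $j=3$. For $I\subset[1,3]$ we put $a_I=\sum_{i\in I}a_i$, and for $x\in\Z$ we put
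\[
\Sigma_x=\{I\subset[1,3]\colon x-a_I\in M_{j-|I|}\}\qquad\text{and}\qquad \chi(x)=\sum_{I\in\Sigma_x}(-1)^{|I|}\,.
\]
The family $\Sigma_x$ is closed under taking subsets. We claim that $\chi(x)\le 0$.

If $\Sigma_x$ is empty or contains $[1,3]$, then $\chi(x)=0$. Suppose that neither is the case. By the first equation of \eqref{ends}, $\Sigma_x$ contains a singleton. By the second one, applied to $x-a_1-a_2-a_3$, it does not contain all three subsets of size two. So the nonempty members of $\Sigma_x$ are the vertices and edges of a nonempty forest. Then $\chi(x)$ equals $1$ minus the number of its components, and the claim follows.

Let $v_i=|M_i\setminus S|$ for $i\ge 0$ and $v_{-1}=-d_0$. For large $L$, the number of integers $x\le L$ with $x-a_I\in M_i$ equals $L-a_I+1-g+v_i$. Since $\sum_I(-1)^{|I|}=0$ and $\sum_I(-1)^{|I|}a_I=0$, we obtain
\[
d_j-2d_{j-1}+d_{j-2}=v_j-3v_{j-1}+3v_{j-2}-v_{j-3}=\sum_{x\le L}\chi(x)\le 0\,.
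\]
For $j=2$, this inequality and \eqref{dual} give $\gamma_S(2)=d_2-d_1\le 0$. For $j=3$ it then gives
\[
\gamma_S(3)=(d_3-2d_2+d_1)+3(d_2-d_1)\le 0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
1. The conditions are necessary by Theorem \ref{1.1}.2. For the converse, suppose first that $t\le 2$ and $T=\emptyset$. Then we may take $S=\langle 2,5\rangle$ or $S=\langle 3,4,5\rangle$, which have genus two and types one and two. Now suppose that $t\ge 3$ and $T\subset[n_0,N]$ for some $N\ge n_0$. We apply Theorem \ref{1.1}.1 with $b_n=1$ for $n\in T$ and $b_n=0$ for the other $n\in[n_0,N]$. The resulting semigroup satisfies $\B(S)\cap\N_{\ge n_0}=T$. If $t=3$, then Theorem \ref{1.1}.2 excludes $2$ and $3$ from $\B(S)$. Thus $\B(S)=T$.

\smallskip
2. The construction above, with $t=4$, yields a numerical semigroup $S$ of type four such that
\[
\gamma_S(n+1)=-(c_1+\ldots+c_n)\qquad\text{for all } n\in[1,N]
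\]
(see {\bf A4}). Let $R=k[\![S]\!]\subset k[\![X]\!]$, and let $I\subset R$ be generated by the monomials $X^{F+1+a}$ with $a\in A$. Then $I$ is a canonical ideal of $R$ (\cite{Ja77}) with four minimal generators, so $R$ has type four. For $n\ge 0$, the power $I^n$ is the monomial ideal with set of exponents $n(F+1)+M_n$. Hence $\ell(I^n/I^{n+1})=F+1-d_{n+1}$. Since $\gamma_S(1)=0$, it follows from \eqref{gamma} that
\[
\ell(I^n/I^{n+1})-\ell(R/I)=d_1-d_{n+1}=\gamma_S(n)-\gamma_S(n+1)=c_n
\]
for all $n\in[1,N]$.
\end{proof}

\end{document}
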